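\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref,geometry}

\DeclareMathOperator{\ERi}{ERi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The order of the zeros in Riemann's formula for $\pi(x)$]{On the order of the zeros in Riemann's explicit formula for the prime-counting function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grobner has shown that the series in the formula $\pi(x)=R(x)-\sum_\rho R(x^\rho)$ diverges for every $x>1$ if the zeros of $\zeta(s)$ are taken in their natural order. We prove that there is a single ordering of the zeros in which the formula holds for all $x>1$ (with the usual averaging at the primes), and we determine how far from the natural order one has to go. For every $\kappa>1/4\pi$, it is enough to let a zero of height $T$ be overtaken by zeros of height at most $\kappa T\log T$. For $\kappa<1/4\pi$, no such ordering has partial sums dominated by a power of $1/\log x$ near $x=1$. Both assertions are unconditional. We also find all sums which the series can take: its everywhere convergent rearrangements represent exactly the real functions of the first Baire class.
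\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\subsection*{Context}
Riemann's approximation to the prime-counting function is $R(x)=\ERi(\log x)$, where $\ERi$ is the entire function given by Gram's series
$$
\ERi(z)=1+\sum_{k\ge1}\frac{z^k}{k\,k!\,\zeta(k+1)}.
$$
Write $R(x^\rho)$ for $\ERi(\rho\log x)$, and $\pi_0(x)$ for the mean of the two one-sided limits of $\pi$ at $x$. The best known form of the explicit formula, see \cite{Zagier}, p.\ 14, is
\begin{equation}\label{eq:Zagier}
\pi_0(x)=R(x)-\sum_\rho R(x^\rho)\qquad(x>1),
\end{equation}
with $\rho$ running through all zeros of $\zeta(s)$. It is also quoted, with reference to Riesel and G\"ohl \cite{RG}, as
\begin{equation}\label{eq:RG}
\pi_0(x)=R(x)-\sum_{\rho\ \text{non-trivial}}R(x^\rho)-\frac1{\log x}+\frac1\pi\arctan\frac{\pi}{\log x}.
\end{equation}
Both versions arise from the formula of Riemann and von Mangoldt by M\"obius inversion and an unjustified change in the order of summation, cf.\ \cite{BBC}, p.\ 249, and \cite{Elliott}, \S5.1. Grobner \cite{Grobner} recently proved that both fail if the zeros are ordered by size. For each $x>1$, the sums over the non-trivial and over the trivial zeros up to $T$ both have growth exponent $\Theta$, the supremum of the real parts of the zeros.

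This leaves open whether it is the formula or only the order that is at fault. For one value of $x$, this is a matter for Riemann's rearrangement theorem. An explicit formula, however, needs one order for all $x$. General results on rearranged series of functions, such as \cite{Nikishin} and \cite{Pecherskii}, concern convergence almost everywhere or in norm, and do not say how far the terms have to be moved.

\subsection*{Results}
Let $\cZ$ be the multiset of zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ with $\gamma>0$. By an \emph{ordering} we mean an enumeration $\rho_1,\rho_2,\dots$ of $\cZ$. Its partial sums and its \emph{disorder} are
$$
\Sigma_n(x):=\sum_{m\le n}\bigl(R(x^{\rho_m})+R(x^{\overline{\rho}_m})\bigr),\qquad
\Lambda_n:=\frac{\max_{m\le n}\gamma_m}{\min_{m>n}\gamma_m}.
$$
The natural order has $\Lambda_n\le1$. The value which \eqref{eq:RG} predicts for the series has a simple pole at $x=1$. We call an ordering \emph{tempered} if there are $A\ge1$ and $x_0>1$ such that $|\Sigma_n(x)|\le(\log x)^{-A}$ for all $n$ and all $1<x\le x_0$.

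\begin{thm*}\leavevmode
\begin{enumerate}
\item For every $\kappa>1/4\pi$ there is a tempered ordering, with $\Lambda_n\le\kappa\log n$ for all large $n$, such that for every $x>1$
$$
\pi_0(x)=R(x)-\lim_{n\to\infty}\Sigma_n(x)-\frac1{\log x}+\frac1\pi\arctan\frac{\pi}{\log x}.
$$
\item Every tempered ordering satisfies $\displaystyle\liminf_{n\to\infty}\frac{\Lambda_n}{\log n}\ge\frac1{4\pi}$.
\item A function $F:(1,\infty)\to\R$ is the pointwise limit of $\Sigma_n$ for some ordering if and only if it is of the first Baire class, i.e., a pointwise limit of continuous functions.
\end{enumerate}
\end{thm*}

\noindent The trivial zeros can be ordered similarly, so that \eqref{eq:Zagier} itself holds for all $x>1$ along one enumeration of all zeros, see Thm.\ \ref{thm:trivial}. No hypothesis on the zeros is made. In particular the threshold $1/4\pi$, unlike the rate of divergence in the natural order, does not depend on $\Theta$. Part (3) shows that the order is an essential part of the formula: in other orders, the same right hand side counts the twin primes, or vanishes identically. We do not know whether (2) stays true if temperedness is replaced by mere pointwise convergence.

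Here is an outline of the proof. The divergence comes from the smooth part of the zero-counting function, cf.\ Prop.\ \ref{prop:constant}. This part is annihilated exactly by a weight $W(u)=\sum_{k}g_1(ku)$ with band-limited $g_1$, see Lem.\ \ref{lem:identity}. A Kaiser--Bessel window gives such a weight which falls from $1$ to $0$ within $[\lambda^{-1},\lambda]$, up to an error of about $e^{-2\pi\lambda^2}$. This error must offset a divergence of size $T^{1/2}$, which leads to $\lambda^2=(\log T)/4\pi$. Possible zeros off the critical line are sparse enough to be removed at no cost in the constant (Lem.\ \ref{lem:omega}). We show that the weights can be made to increase with $T$ (Prop.\ \ref{prop:cutoffs}). They are then distribution functions for the time at which a zero enters the sum, and a vector balancing theorem selects actual times which work for all $x$ at once (Prop.\ \ref{prop:round}). Conversely, a partial sum of smaller disorder and moderate size would produce a band-limited function that is too well concentrated, see Prop.\ \ref{prop:lower}.

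Several ideas are borrowed. The contour integration is that of \cite{Grobner}. The use of sums $\sum_kg(ku)$, with $g$ almost limited in time and frequency, to obtain Mellin transforms that are very small at the zeros is due to Connes and Consani \cite{CC}; see also Burnol \cite{Burnol}. The rate $e^{-2\pi\lambda^2}$ goes back to Fuchs \cite{Fuchs}. The rounding combines Banaszczyk's theorem \cite{Banaszczyk} with the halving and factorization methods of discrepancy theory, cf.\ \cite{LSV}, \cite{MNT}. The duality argument for (3) is modelled on Bagchi's proof of Voronin's universality theorem.

\section{The partial sums in the natural order}
\subsection{Notational preliminaries}
Throughout, $L:=\log x$, and
$$
f(y):=\Re e(\ERi(iy)),\qquad r_\rho(L):=2\,\Re e(\ERi(\rho L)),\qquad \Sigma R_T(x):=\sum_{\gamma\le T}r_\rho(L).
$$
Sums over $\rho$ or $\gamma$ run over $\cZ$, unless stated otherwise. We write $D$ for the operator $(Dg)(v)=vg'(v)$, and
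$$
\widehat g(\xi):=\int_\R g(v)e^{-2\pi iv\xi}\,dv,\qquad \widetilde\omega(s):=\int_0^\infty\omega(\theta)\theta^{s-1}\,d\theta .
$$
Implied constants may depend on the fixed parameters $A,B,C,\kappa,\eps$ and on the order of a derivative. The number of $\rho\in\cZ$ with $\gamma\le T$ is
\begin{equation}\label{eq:NT}
N(T)=\frac1{2\pi}\int_0^T\log\frac t{2\pi}\,dt+O(\log(2+T)).
\end{equation}

\subsection{The function \texorpdfstring{$\ERi$}{ERi}}
Put $q(u):=u^{-1}\sum_{n\le1/u}\mu(n)/n$. This vanishes for $u>1$, and by the prime number theorem $q(u)\ll u^{-1}\log(2/u)^{-B}$ on $(0,1]$ for every $B$. By \cite{Grobner}, Lem.\ 1.2 and Prop.\ 1.4,
\begin{equation}\label{eq:kernel}
\ERi(z)=\int_0^1q(u)e^{zu}\,du,\qquad \int_0^1q(u)u^{s-1}\,du=\frac1{(s-1)\zeta(s)}\quad(\Re e(s)>1).
\end{equation}
For $1<\Re e(s)<2$, Fubini's theorem and the Mellin transforms of $\cos y-1$ and $e^{-y}-1$ therefore give
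\begin{equation}\label{eq:Mellin}
\int_0^\infty\frac{f(y)-1}{y^{s}}\,dy=\frac{\Gamma(1-s)\sin(\pi s/2)}{(s-1)\zeta(s)},\qquad
\int_0^\infty\frac{\ERi(-y)-1}{y^{s}}\,dy=\frac{\Gamma(1-s)}{(s-1)\zeta(s)}.
\end{equation}
Expanding $1/\zeta(k+1)$ in Gram's series, we also have
\begin{equation}\label{eq:DE}
z\ERi'(z)=\sum_{n\ge1}\frac{\mu(n)}n\bigl(e^{z/n}-1\bigr).
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $B,C>0$. If $|\Re e(z)|\le C$, or if $z$ is real and negative, then
$$
\ERi(z)\ll\log(2+|z|)^{-B},\qquad z\ERi'(z)\ll\log(1+|z|).
$$
\end{lemma}

\begin{proof}
In a vertical strip, the first bound is \cite{Grobner}, Lem.\ 2.3. On the negative axis, split the integral in \eqref{eq:kernel} at $u=|z|^{-1/2}$. The second bound follows from \eqref{eq:DE}, as $e^{z/n}-1\ll\min(1,|z|/n)$.
\end{proof}

\subsection{The main term and the constant term}
Define
$$
\cM(T,L):=\frac1\pi\int_0^T\log\frac t{2\pi}\,f(tL)\,dt,\qquad K(x):=R(x)-\pi_0(x)+\frac1\pi\arctan\frac\pi L .
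$$
Thus \eqref{eq:RG} says that the series over the non-trivial zeros has the value $K(x)-1/L$.

\begin{lemma}\label{lem:crude}
Uniformly for $0<L\le C$ and $T\ge2$,
$$
\sum_{\gamma\le T}|r_\rho(L)-2f(\gamma L)|\ll\log^3T,\qquad \Sigma R_T(x)=\cM(T,L)+O(\log^3T).
$$
\end{lemma}

\begin{proof}
Lem.\ \ref{lem:bounds} gives $\ERi(\rho L)-\ERi(i\gamma L)\ll\gamma^{-1}\log\gamma$, whence the first claim. It also gives $\partial_tf(tL)\ll t^{-1}\log(1+t)$. The second claim now follows from \eqref{eq:NT} by partial summation.
\end{proof}

\noindent The next result evaluates the constant that is left undetermined in \cite{Grobner}, \S3.

\begin{proposition}\label{prop:constant}
For every $x>1$ we have $\Sigma R_T(x)-\cM(T,L)\to K(x)$ as $T\to\infty$. Moreover, $\Sigma R_T(x)-\cM(T,L)\ll1/L$ uniformly for $T\ge2$ and $0<L\le\frac12$.
\end{proposition}

\begin{proof}
For the uniform bound, Lem.\ \ref{lem:crude} allows us to assume that $T$ is large and $T\ge L^{-2}$. So in both assertions $TL\ge\sqrt T$, and $\ERi(sL)\ll(\log T)^{-3}$ for $-1\le\Re e(s)\le2$ and $T\le\Im m(s)\le T+1$. At the cost of $o(1)$ we may hence increase $T$ by at most $1$, so that $\zeta'/\zeta\ll\log^2T$ at height $T$ (\cite{Grobner}, Lem.\ 2.5). The residue theorem gives
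$$
\Sigma R_T(x)=R(x)-I_2(T)+I_{-1/2}(T)+o(1),\qquad I_a(T):=-\frac1{2\pi i}\int_{a-iT}^{a+iT}\ERi(sL)\frac{\zeta'}{\zeta}(s)\,ds .
$$
By \cite{Grobner}, Prop.\ 2.6, $I_2(T)\to\pi_0(x)$. If $L\le\frac12$, then inserting \eqref{eq:kernel} and integrating the Dirichlet series termwise gives $I_2(T)\ll\sum_{m\ge2}m^{-2}\log m/(\log m-\frac12)\ll1$.

By the functional equation, $-\zeta'/\zeta=A_1+A_2+A_3$, where
$$
A_1(s)=\frac{\zeta'}{\zeta}(1-s),\quad A_2(s)=\frac{\Gamma'}{\Gamma}(1-s)-\log(-s),\quad A_3(s)=\log\frac{-s}{2\pi}-\frac\pi2\cot\frac{\pi s}2 .
$$
For $j=1,2$ we insert \eqref{eq:kernel} and consider $\int_{-1/2-iT}^{-1/2+iT}e^{sv}A_j(s)\,ds$ with $v=uL>0$. For $j=1$, this is an absolutely convergent combination of the functions $e^{-v/2}\sin(T(v+\log m))/(v+\log m)$, $m\ge2$. It is uniformly bounded, and its integral against $q(u)\,du$ tends to $0$ by the Riemann--Lebesgue lemma. The function $A_2$ is holomorphic and equal to $-1/(2s)+O(|s|^{-2})$ in $\Re e(s)\le-\frac12$. So for $j=2$ the integral is uniformly bounded, because the sine integral is, and it tends to $0$ by Jordan's lemma. Hence $A_1$ and $A_2$ contribute $o(1)$ to $I_{-1/2}(T)$ for fixed $L$, and $O(1)$ uniformly.

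For $A_3$ we move the path to the imaginary axis, passing to the left of $0$. The horizontal segments give $o(1)$. Near $0$ we have $A_3(s)=-1/s+O(\log(1/|s|))$, so the indentation gives $\frac12$ in the limit. For $t>0$ we have $A_3(it)=\log(t/2\pi)+i\pi/(e^{\pi t}-1)$. Thus $A_3$ contributes
$$
\cM(T,L)+\frac12-\int_0^\infty\frac{\Im m(\ERi(itL))}{e^{\pi t}-1}\,dt+o(1).
$$
Finally,
\begin{equation}\label{eq:arctan}
\int_0^\infty\frac{\Im m(\ERi(itL))}{e^{\pi t}-1}\,dt=\frac1\pi\arctan\frac L\pi=\frac12-\frac1\pi\arctan\frac\pi L .
\end{equation}
Indeed, for $L<\pi$ we integrate Gram's series termwise, using $\int_0^\infty t^k(e^{\pi t}-1)^{-1}dt=k!\,\zeta(k+1)\pi^{-k-1}$. By \eqref{eq:kernel} the left hand side is real analytic in $L$, so the identity holds for all $L>0$.
\end{proof}

\section{Weights}
\subsection{Zeros off the critical line}
The following lemma replaces the Riemann hypothesis in both (1) and (2).

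\begin{lemma}\label{lem:omega}
Let $0<\eps<\frac1{10}$. There is a smooth function $\omega\ge0$, supported in $[e^{-\eps},1]$ and with $\widetilde\omega(0)=1$, such that in the strip $\frac12+\frac\eps2\le\Re e(s)\le2$ the function $\widetilde\omega(s)/\zeta(s)$ has only finitely many poles and decays faster than any power of $|s|$.
\end{lemma}

\begin{proof}
By Carlson's density theorem (\cite{Titchmarsh}, Thm.\ 9.17), the number of zeros with $\beta>\frac12+\frac\eps4$ and $\gamma\le T$ is $O(T^a)$ for some $a<1$. After omitting finitely many of them, we are left with a multiset $\cZ'$ such that $\sum_{\cZ'}2\pi/\gamma\le\eps/2$.

For $\rho\in\cZ'$ let $\nu_\rho$ be the probability measure on $[e^{-2\pi/\gamma},1]$ proportional to $\theta^{-\beta-1}d\theta$. The function $m_\rho(s):=\int\theta^s\,d\nu_\rho$ vanishes at $\rho$, and $|m_\rho|,|m_\rho'|\le1$ for $\Re e(s)\ge0$. So $|m_\rho(s)|\le\min(1,|s-\rho|)$ there. Let $\omega(\theta)\,d\theta/\theta$ be the multiplicative convolution of all the $\nu_\rho$ and of a smooth probability measure $\omega_0(\theta)\,d\theta/\theta$ on $[e^{-\eps/2},1]$. Then $\widetilde\omega=\widetilde\omega_0\prod_{\cZ'}m_\rho$.

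For $s$ in the strip and $t=\Im m(s)$ large, \cite{Titchmarsh}, Thm.\ 9.6\,(B), gives
$$
|\zeta(s)|^{-1}\le t^{O(1)}\prod_{|\gamma-t|\le1}|s-\rho|^{-1}.
$$
The factors with $\rho\in\cZ'$ are cancelled by the $m_\rho(s)$. The $O(\log t)$ other factors are at most $4/\eps$. Hence $|\widetilde\omega(s)/\zeta(s)|\le t^{O(1)}|\widetilde\omega_0(s)|$, and $\widetilde\omega_0$ decays rapidly. Negative $t$ follow by conjugation.
\end{proof}

\subsection{An exact identity}
Let $\lambda$ be large and put $c:=2\pi\lambda^2$. Let $\cI_\nu(z):=z^{-\nu}I_\nu(z)$, with $I_\nu$ the modified Bessel function; this is an even entire function. With $\sigma=\sigma(v):=\sqrt{1-v^2/\lambda^2}$, Sonine's second finite integral (\cite{Watson}, \S12.13) yields the Kaiser--Bessel pair
\begin{equation}\label{eq:Kaiser}
g(v):=\frac{\cI_{21/2}(c\sigma)}{\cI_{21/2}(c)},\qquad
\widehat g(v)=\frac{\sigma^{20}\,\cI_{10}(c\sigma)}{\sqrt c\ \cI_{21/2}(c)}\,\mathbf 1_{|v|\le\lambda}.
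\end{equation}
We have $g(0)=1$, and for fixed $c$ every derivative of $g$ is $O(|v|^{-11})$. For $u>0$ define
\begin{equation}\label{eq:W}
W(u):=-2\sum_{k\ge1}\bigl((D+1)g\bigr)(ku)=1+\frac2u\sum_{k\ge1}(D\widehat g)(k/u).
\end{equation}
The second equality is Poisson's formula, since $(D+1)g$ has Fourier transform $-D\widehat g$. In particular, $W=1$ on $(0,1/\lambda]$.

\begin{lemma}\label{lem:identity}
For $\Re e(z)\le0$,
$$
\int_0^\infty W(u)\ERi(zu)\,du=2\int_0^\infty g(u)e^{zu}\,du.
$$
If $U(u):=\int_u^\infty W(v)\,dv/v$ and $y\ge2\pi\lambda$, then
$$
\int_0^\infty W(u)f(yu)\,du=0,\qquad\int_0^\infty U(u)f(yu)\,du=\frac\pi y .
$$
\end{lemma}

\begin{proof}
Let $F(z)$ be the first integral. By \eqref{eq:DE} and \eqref{eq:W},
$$
zF'(z)=-2\sum_{k,n\ge1}\frac{\mu(n)}{kn}\int_0^\infty(ug(u))'\bigl(e^{zu/(kn)}-1\bigr)du .
$$
Everything converges absolutely, as $|e^{zu/(kn)}-1|\le|z|u/(kn)$. When we group the terms by the value of $kn$, only $kn=1$ survives. Integration by parts then gives $F'(z)=2\int_0^\infty ug(u)e^{zu}du$. So both sides of the first identity have the same derivative, and both tend to $0$ as $z\to-\infty$.

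Taking real parts at $z=iy$, we get $\int_0^\infty W(u)f(yu)\,du=\widehat g(y/2\pi)$ for all real $y$. For $y\ge2\pi\lambda$ this vanishes, and
$$
\int_0^\infty U(u)f(yu)\,du=\int_0^1\!\!\int_0^\infty W(v)f(y\theta v)\,dv\,d\theta=\int_0^1\widehat g\Bigl(\frac{y\theta}{2\pi}\Bigr)d\theta=\frac{\pi g(0)}y.\qedhere
$$
\end{proof}

\subsection{The shape of \texorpdfstring{$W$}{W}}
Put $\varphi:=-DW$. This function vanishes on $(0,1/\lambda]$, and $\int_0^\infty\varphi(v)\,dv/v=1$. Fix $0<\eps<\frac1{10}$ and let $\lambda_0:=\lambda\sqrt{1-\eps^2}$.

\begin{lemma}\label{lem:shape}
The following holds for all large $c$.
\begin{enumerate}
\item[(i)] $\varphi>0$ on $[1/\lambda_0,\lambda_0]$, and $\varphi\asymp1$ on $[\frac14,4]$.
\item[(ii)] If $J=(0,u)$ with $1/\lambda_0\le u\le1$, or $J=(u,\infty)$ with $1\le u\le\lambda_0$, then
$$
\int_J\bigl(|\varphi(v)|+c\,|\partial_c\varphi(v)|\bigr)(1+|\log v|)\frac{dv}v\ll(1+|\log u|)\,\varphi(u).
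$$
\item[(iii)] Outside $[1/\lambda_0,\lambda_0]$ we have $\varphi(u)\ll c^{O(1)}e^{-(1-\eps)c}(1+u)^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G\in\{g,\widehat g\}$ put $h_G:=D(D+1)G$ and $P_G(v):=\sum_{k\ge1}h_G(kv)$. By \eqref{eq:W},
$$
\varphi(v)=2P_g(v),\qquad\varphi(1/v)=2vP_{\widehat g}(v),
$$
so it suffices to study $P_G(v)$ for $v\ge1$. We have $\sigma(\lambda_0)=\eps$. Define $\lambda_1>\lambda_0$ by $\sigma(\lambda_1)=\eps/2$, and put $e(v):=\exp(-c(1-\sigma(v)))$.

First let $1\le v\le\lambda_1$, and write $a:=v^2/\lambda^2=2\pi v^2/c$. For $|\arg z|\le\pi/4$ one has $\cI_\nu(z)=(2\pi)^{-1/2}z^{-\nu-1/2}e^z(1+O(1/|z|))$, see \cite{Watson}, \S7.23. By Cauchy's estimates it follows that
$$
\log G(v)=-c(1-\sigma)+b_G(a,c),
$$
where every derivative $\partial_a^i(c\,\partial_c)^jb_G$, $i,j\ge0$, is bounded. Put $y:=ca/\sigma=2\pi v^2/\sigma\ge2\pi$. Then $D(c\sigma)=-y$ and $Dy=y(2+a/\sigma^2)$, so that
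$$
\frac{h_G}{G}=(D\log G)^2+D^2\log G+D\log G=y^2\Bigl(1-\frac3y+O\Bigl(\frac1c\Bigr)\Bigr).
$$
The error term keeps its size under $c\,\partial_c$ at fixed $v$. Also $\partial_c\log y\ll1/c$, and $\partial_c\bigl(c(1-\sigma)\bigr)=1-\sigma-a/(2\sigma)\ll v^2/c$. Hence $h_G(v)>0$, and
\begin{equation}\label{eq:bulk}
h_G(v)\asymp v^4e(v),\qquad c\,\partial_ch_G(v)\ll v^6e(v)\qquad(1\le v\le\lambda_1).
\end{equation}

For $v\ge\lambda_1$ we use $d\cI_\nu/d(z^2)=\frac12\cI_{\nu+1}$ and $\cI_\nu(z)\ll(1+|z|)^{-\nu-1/2}e^{|\Re e(z)|}$, with $z^2=c^2-2\pi cv^2$. They give
\begin{equation}\label{eq:tail}
|h_G(v)|+|\partial_ch_G(v)|\ll c^{O(1)}e^{-(1-\eps/2)c}\,v^{-4}\qquad(v\ge\lambda_1).
\end{equation}

Since $D\log e=-y\le-2\pi v^2$, we have $e(v')\le e(v)\exp(-\pi(v'^2-v^2))$ for $v\le v'\le\lambda_1$. Let $1\le v\le\lambda_0$. Then $e(v)\ge e(\lambda_0)=e^{-(1-\eps)c}$, so all contributions of \eqref{eq:tail} are negligible against $e(v)$. Thus \eqref{eq:bulk} gives $P_G(v)\asymp v^4e(v)$, which proves (i). Assertion (ii) follows in the same way from
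$$
\int_v^\infty v'^{\,j+2}e^{-\pi(v'^2-v^2)}(1+\log v')\frac{dv'}{v'}\ll v^{j}(1+\log v)\qquad(j=4,5).
$$
Finally, (iii) is immediate from \eqref{eq:bulk} and \eqref{eq:tail}.
\end{proof}

\subsection{An increasing sequence of cut-offs}

\begin{proposition}\label{prop:cutoffs}
Let $\kappa>1/4\pi$. There are functions $\chi_1\le\chi_2\le\cdots$ from $(0,\infty)$ to $[0,1]$ and numbers $a_j\to\infty$ with the following properties. We have $\chi_j(t)=1$ for $t\le a_j$, and $\chi_{j+1}(t)=0$ for $t\ge\kappa a_j\log a_j$. For every $x>1$,
$$
\lim_{j\to\infty}\sum_\rho\chi_j(\gamma)r_\rho(L)=K(x)-\frac1L,
$$
and these sums are $O(L^{-3})$, uniformly in $j$ and $0<L\le\frac12$.
\end{proposition}

\begin{proof}
Choose $\kappa_0$ and $0<\eps<\frac1{10}$ with $e^{3\eps}\kappa_0<\kappa$ and $2\pi\kappa_0(1-\eps)>\frac12+3\eps$. Let $T\ge T_0$, where $T_0$ is large, and take $\lambda^2:=\kappa_0\log T$. We write $u:=t/T$ and $\ell(t):=\log(t/2\pi)$.

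\smallskip\noindent\emph{Step 1: the exact weight.}
Put $\log b:=\int_0^\infty\varphi(v)\log v\,dv/v$. By Lem.\ \ref{lem:shape}(ii) with $u=1$, we have $\log b\ll1$ and $\partial_c\log b\ll1/c$. Let $w_T(t):=1$ for $u\le1/\lambda$, and otherwise
\begin{equation}\label{eq:wT}
w_T(t):=\int_u^\infty\varphi(v)\Bigl(1+\frac{\log(b/v)}{\ell(t)}\Bigr)\frac{dv}v=1-\int_0^u\varphi(v)\Bigl(1+\frac{\log(b/v)}{\ell(t)}\Bigr)\frac{dv}v .
\end{equation}
The total variation of $w_T$ is $O(1)$. Since $U(u)=\int_u^\infty\varphi(v)\log(v/u)\,dv/v$, we have $\ell(t)w_T(t)=\ell(bT)W(u)-U(u)$ for all $t>0$. So Lem.\ \ref{lem:identity} gives
\begin{equation}\label{eq:exact}
\frac1\pi\int_0^\infty w_T(t)\ell(t)f(tL)\,dt=-\frac1L\qquad(TL\ge2\pi\lambda).
\end{equation}

\smallskip\noindent\emph{Step 2: monotonicity and truncation.}
Let $1/\lambda_0\le u\le\lambda_0$. At fixed $t$, the weight depends on $T$ through $u$ and through $c=2\pi\kappa_0\log T$. We differentiate the first form of \eqref{eq:wT} if $u\ge1$, and the second if $u<1$. By Lem.\ \ref{lem:shape}(i) and (ii),
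\begin{equation}\label{eq:mono}
T\,\partial_Tw_T(t)=\varphi(u)\Bigl(1+O\Bigl(\frac{\log c}c\Bigr)\Bigr)>0 .
\end{equation}
Let $w^\flat_T(t)$ be $1$ for $u<1/\lambda_0$, be $0$ for $u>\lambda_0$, and be the point of $[0,1]$ nearest to $w_T(t)$ otherwise. Both $T/\lambda_0$ and $T\lambda_0$ increase with $T$. Hence, by \eqref{eq:mono}, $w_T^\flat(t)$ is non-decreasing in $T$.

The integrand in \eqref{eq:wT} is positive on $[1/\lambda_0,\lambda_0]$, and Lem.\ \ref{lem:shape}(iii) bounds it elsewhere. By our choice of $\kappa_0$ and $\eps$, this gives
\begin{equation}\label{eq:flat}
w_T^\flat(t)-w_T(t)\ll T^{-1/2-3\eps}(1+u)^{-3}\,\mathbf 1_{u\ge1/\lambda}.
\end{equation}
Together with Lem.\ \ref{lem:shape}(i), it also shows that $w_T\gg1$ and $1-w_T\gg1$ for $\frac12\le u\le3$. In this range, therefore, $w_T^\flat=w_T$ and $T\,\partial_Tw^\flat_T\gg1$.

\smallskip\noindent\emph{Step 3: a correction of finite rank.}
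Take $\omega$ from Lem.\ \ref{lem:omega} and dilate it so that $\int\omega(\theta)\log\theta\,d\theta/\theta=0$. Its support then lies in $[e^{-\eps},e^\eps]$, and its other properties are unchanged. Put $f_\omega(y):=\int f(y\theta)\omega(\theta)\,d\theta$. By \eqref{eq:Mellin},
$$
f_\omega(y)-\widetilde\omega(1)=\frac1{2\pi i}\int_{\Re e(s)=3/2}\frac{\Gamma(1-s)\sin(\pi s/2)}{s-1}\,\frac{\widetilde\omega(s)}{\zeta(s)}\,y^{s-1}\,ds .
$$
Move the path to a line without poles between $\frac12+\frac\eps2$ and $\frac12+\eps$. The residue at $s=1$ is $-\widetilde\omega(1)$, and so
\begin{equation}\label{eq:fomega}
f_\omega(y)=p(y)+O(y^{-1/2+\eps})\qquad(y\ge1).
\end{equation}
Here $p$ belongs to a finite-dimensional space $\cP$ that is invariant under dilations and spanned by real and imaginary parts of functions $y^{\rho-1}(\log y)^k$. (On the Riemann hypothesis, $\cP=0$.) Elements of $\cP$ are real analytic and $O(1+1/y)$. Choose a basis $(p_i)$ of $\cP$ and real $\psi_i\in C_c^\infty((1,2))$ with $\int\psi_ip_k=\delta_{ik}$. Define
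$$
w_T^\sharp(t):=w_T^\flat(t)-\sum_i\frac{\psi_i(u)}{\ell(t)}\int_0^\infty\bigl((w_T^\flat-w_T)\ell\bigr)(Tv)\,p_i(v)\,dv .
$$
The function $u\mapsto\bigl((w^\sharp_T-w_T)\ell\bigr)(Tu)$ is orthogonal to $\cP$ and vanishes for $u<1/\lambda$. By \eqref{eq:flat} it is $O(T^{-1/2-2\eps}(1+u)^{-2})$. Hence \eqref{eq:exact}, applied to $\theta L$, and \eqref{eq:fomega} yield
\begin{equation}\label{eq:sharp}
\frac1\pi\int_0^\infty w_T^\sharp(t)\ell(t)f_\omega(tL)\,dt=-\frac1L+O\bigl(T^{-\eps}L^{-1/2+\eps}\bigr)\qquad(TL\ge4\pi\lambda).
\end{equation}

Now let $T_j:=e^{j\eps}T_0$. The correction $w^\sharp_T-w^\flat_T$ is $o(1)$ and is supported in $[T,2T]$. By Step 2, the difference $w^\flat_{T_{j+1}}-w^\flat_{T_j}$ is non-negative everywhere and $\gg1$ on $[T_j,2T_{j+1}]$. Thus, if $T_0$ is large enough, $0\le w^\sharp_{T_j}\le w^\sharp_{T_{j+1}}\le1$ for all $j$.

\smallskip\noindent\emph{Step 4: the cut-offs.}
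Put $a_j:=e^{-\eps}T_j/\sqrt{\kappa_0\log T_j}$ and
$$
\chi_j(t):=\int_0^\infty\frac{\ell(t/\theta)}{\ell(t)}\,w^\sharp_{T_j}(t/\theta)\,\omega(\theta)\frac{d\theta}\theta .
$$
By the normalization of $\omega$, this equals $1$ for $t\le a_j$ (at $t=2\pi$ by continuity). For $t>a_j$ it is a convex combination of values of $w^\sharp_{T_j}$, with coefficients independent of $j$. So the $\chi_j$ increase with $j$, take values in $[0,1]$, and have total variation $O(1)$. Moreover, $\chi_{j+1}$ vanishes beyond
$$
e^\eps T_{j+1}\sqrt{\kappa_0\log T_{j+1}}=(e^{3\eps}\kappa_0+o(1))\,a_j\log a_j<\kappa a_j\log a_j .
$$
Partial summation gives
$$
\sum_\rho\chi_j(\gamma)r_\rho(L)=\frac1\pi\int_0^\infty\chi_j(t)\ell(t)f(tL)\,dt-\int_{a_j}^\infty\bigl(\Sigma R_t(x)-\cM(t,L)\bigr)\,d\chi_j(t).
$$
The first term on the right equals the left hand side of \eqref{eq:sharp} with $T=T_j$. So \eqref{eq:sharp} and Prop.\ \ref{prop:constant} give the asserted limit. They also give the bound $O(1/L)$ if $L\le\frac12$ and $T_j\ge L^{-2}$. If $T_j<L^{-2}$, the sum has $O(L^{-3})$ terms, each of them bounded.
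\end{proof}

\section{From weights to orderings}
\subsection{A rounding lemma}
Banaszczyk \cite{Banaszczyk} proved that finitely many vectors of norm at most $\frac15$ in $\R^d$ have a signed sum in any given convex body of standard Gaussian measure at least $\frac12$. Applied to an intersection of slabs, this has the following consequence. If finitely many vectors $u_i$, and $e_1,\dots,e_Q$, lie in the unit ball of a real Hilbert space, then for some choice of signs
\begin{equation}\label{eq:Ban}
\max_{k\le Q}\Bigl|\Bigl\langle e_k,\sum_i\pm u_i\Bigr\rangle\Bigr|\ll\sqrt{\log 2Q}.
\end{equation}

\begin{lemma}\label{lem:round}
Let $v_1,\dots,v_N$ and $e_1,\dots,e_Q$ lie in the unit ball of a real Hilbert space. Let $w_1,\dots,w_N$ be continuous non-decreasing maps of $[0,\infty)$ onto $[0,1]$. Then there are distinct numbers $\tau_n$, avoiding any prescribed finite set, such that $0<w_n(\tau_n)<1$ and
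$$
\sum_{n\le N}\bigl(\mathbf 1_{\tau_n\le\tau}-w_n(\tau)\bigr)\langle e_k,v_n\rangle\ll\log^2(2NQ)\qquad(k\le Q,\ \tau\ge0).
$$
\end{lemma}

\begin{proof}
Let $N\le2^m<2N$. For every $n$ choose $2^m$ candidates for $\tau_n$, one in each of the open sets $\{(i-1)2^{-m}<w_n<i2^{-m}\}$. We take all candidates distinct and outside the prescribed set. Replacing each $w_n$ by the empirical distribution function of its candidates changes the sums in question by at most $N2^{-m}\le1$.

List all candidates in increasing order, and let $\mathcal D$ be the family of dyadic blocks of this list. For a candidate $\alpha$, let $b_\alpha\in\ell^2(\mathcal D)$ be the indicator of the blocks containing $\alpha$. Let $d_\tau\in\ell^2(\mathcal D)$ be the indicator of the blocks in the binary decomposition of the initial segment $\{\alpha\le\tau\}$. Then $\langle b_\alpha,d_\tau\rangle=\mathbf 1_{\alpha\le\tau}$, both vectors have norm $O(\sqrt{\log2N})$, and there are at most $2N^2+1$ different $d_\tau$.

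Suppose that each $n$ has $2^j$ candidates left, each of weight $2^{-j}$. Divide them into pairs $\{\alpha,\alpha'\}$. After rescaling, apply \eqref{eq:Ban} to all the vectors $v_n\otimes(b_\alpha-b_{\alpha'})$, tested against all the $e_k\otimes d_\tau$. In each pair, keep the candidate indicated by the sign and double its weight. This changes the sums by $O(2^{-j}\log^{3/2}(2NQ))$. After the steps $j=m,\dots,1$, one candidate remains for every $n$.
\end{proof}

\subsection{Ordering the zeros}

\begin{proposition}\label{prop:round}
Let $0=X_0\le X_1\le\cdots$ be finitely supported functions $\cZ\to[0,1]$, such that every $\rho$ has $X_j(\rho)=1$ for large $j$. Put $S_j(L):=\sum_\rho X_j(\rho)r_\rho(L)$. Then there is an ordering with the following properties.
\begin{enumerate}
\item[(i)] For every $n$ there is $j=j(n)$, tending to infinity with $n$, such that
$$\{X_j=1\}\subset\{\rho_1,\dots,\rho_n\}\subset\{X_{j+1}>0\}.$$
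\item[(ii)] For every $x>1$ at which $S_j(L)$ converges, $\Sigma_n(x)$ converges to the same limit.
\item[(iii)] If $S_j(L)\ll L^{-3}$ uniformly in $j$ and $0<L\le\frac12$, the ordering is tempered.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_\rho$ be the piecewise linear function with $w_\rho(j)=X_j(\rho)$. We choose times $\tau_\rho$ successively in the blocks $\cZ_k:=\{2^k<\gamma\le2^{k+1}\}$, always avoiding the times chosen before. Put
$$
\Delta_k(\tau,L):=\sum_{\rho\in\cZ_k}\bigl(\mathbf 1_{\tau_\rho\le\tau}-w_\rho(\tau)\bigr)r_\rho(L).
$$

Fix $C\ge1$, let $k$ be large, and put $I:=[-\frac k2\log2,\log C]$. We give the Sobolev space $H^1(I)$ the norm
$$
\|v\|^2:=\int_I\bigl(k^{20}v^2+k^{-20}v'^2\bigr).
$$
Point evaluations have norm at most $\sqrt2$, because $v(y)^2\le|I|^{-1}\int_Iv^2+2\int_I|vv'|$. For $\rho\in\cZ_k$ let $v_\rho(y):=r_\rho(e^y)$. By Lem.\ \ref{lem:bounds} we have $v_\rho\ll k^{-20}$ and $v_\rho'\ll k$ on $I$. Hence $\|v_\rho\|\ll k^{-8}$. Apply Lem.\ \ref{lem:round} to these $O(k2^k)$ vectors and to the evaluations at a $4^{-k}$-net of $I$. For $2^{-k/2}\le L\le C$ and all $\tau$, we obtain $\Delta_k(\tau,L)\ll_Ck^{-6}+k^22^{-k}$.

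Letting $C=C_k$ tend to infinity slowly enough, we can therefore arrange that for all large $k$
$$
|\Delta_k(\tau,L)|\le k^{-2}\qquad(\tau\ge0,\ 2^{-k/2}\le L\le C_k).
$$
In the finitely many other blocks, take any distinct times with $0<w_\rho(\tau_\rho)<1$. Each $\Delta_k$ vanishes for large $\tau$. By dominated convergence, $\sum_k\Delta_k(\tau,L)\to0$ as $\tau\to\infty$, for every $L>0$. If $L\le\frac12$, we estimate the blocks with $2^k<L^{-2}$ trivially and find $\sum_k\Delta_k(\tau,L)\ll L^{-3}$.

Finally, $\{w_\rho(\tau)=1\}\subset\{\tau_\rho\le\tau\}\subset\{w_\rho(\tau)>0\}$, and the last set is finite. So we may order $\cZ$ by increasing $\tau_\rho$, and (i) holds with $j=\lfloor\tau_{\rho_n}\rfloor$. Moreover, $\Sigma_n(x)$ is the sum of $\sum_k\Delta_k(\tau_{\rho_n},L)$ and a convex combination of $S_j(L)$ and $S_{j+1}(L)$. This proves (ii) and (iii).
\end{proof}

\section{The obstruction for small disorder}

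\begin{proposition}\label{prop:lower}
Let $0<\kappa<1/4\pi$, $A\ge1$ and $L_0>0$, and let $T$ be large in terms of these. Suppose that $S\subset\cZ$ contains all zeros with $\gamma<T$ and none with $\gamma>\kappa T\log T$. Then $\bigl|\sum_{\rho\in S}r_\rho(L)\bigr|>L^{-A}$ for some $0<L\le L_0$.
\end{proposition}

\begin{proof}
Assume the contrary. Fix $0<\eps<\frac1{10}$ so small that
$$
\delta:=(1-\eps)(\tfrac12-\eps)-A\eps-2\pi\kappa e^{2\eps}>0,
$$
and put $\Lambda:=\kappa\log T$, $Y:=T^{1-\eps}$ and $Z:=T^{1-\eps/2}$.

\smallskip\noindent\emph{Step 1: a band-limited function.}
Let $m$ be the measure with density $\log(Tu/2\pi)$ on $(0,1)$, and with an atom of mass $2\pi/T$ at $\gamma/T$ for each $\rho\in S$ with $\gamma\ge T$. By Lem.\ \ref{lem:crude} and our assumption, with $L=2\pi\xi/T$,
\begin{equation}\label{eq:Psi}
\Psi(\xi):=\int f(2\pi\xi u)\,dm(u)=\frac\pi T\Bigl(\sum_{\rho\in S}r_\rho(L)+O(\log^3T)\Bigr)\ll T^{-1+A\eps}\qquad(Y\le\xi\le3Z).
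\end{equation}
Fix a smooth $\psi$ supported in $[1,e^\eps]$ with $\int\psi(\theta)\,d\theta/\theta=1$. The function $\Phi_0(u):=\int\psi(u/v)\,dm(v)/v$ equals $\log u+\text{const}$ on $(0,1)$ and vanishes for $u>e^\eps\Lambda$. So $\Phi:=D^2\Phi_0$ is smooth and supported in $[1,e^\eps\Lambda]$, and
\begin{equation}\label{eq:moment}
\int_0^\infty\Phi(u)\frac{du}u=-1,\qquad D^j\Phi\ll\log^2T\quad(j\ge0).
\end{equation}
Let $\Phi_1:=-(D+1)\Phi=-(u\Phi)'$, and let $h$ be the even function given for $v>0$ by
$$
h(v):=\int_0^\infty\Phi_1(u)\,q(v/u)\frac{du}u=\sum_{n\ge1}\mu(n)\Phi(nv).
$$
The second equality is obtained by inserting the definition of $q$. The first expression gives $\|h\|_1\ll\log^3T$. The second shows that $h$ is supported in $|v|\le e^\eps\Lambda$, that $h^{(j)}(v)\ll|v|^{-1-j}\log^3T$, and that
\begin{equation}\label{eq:invert}
\sum_{k\ge1}h(kv)=\Phi(v)\qquad(v>0).
\end{equation}
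By \eqref{eq:kernel},
$$
\widehat h(\xi)=2\int_0^\infty\Phi_1(u)f(2\pi\xi u)\,du=-2\int_0^\infty\bigl((D+1)D^2\psi\bigr)(\theta)\,\Psi(\xi\theta)\,d\theta .
$$
Hence $\widehat h(0)=0$, and \eqref{eq:Psi} gives $\widehat h(\xi)\ll T^{-1+A\eps}$ for $Y\le\xi\le2Z$.

\smallskip\noindent\emph{Step 2: Poisson summation.}
Fix an even $\eta\in C_c^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$. Let $h_X$ be the function with Fourier transform $\widehat h(\xi)\eta(\xi/X)$. It is the convolution of $h$ with $X\widehat\eta(Xv')$, a rapidly decreasing kernel of mass $1$ whose higher moments vanish. Using Taylor's formula for $|v'|\le|v|/2$ and the bound for $\|h\|_1$ elsewhere, we get for every $j$
\begin{equation}\label{eq:approx}
h_X(v)-h(v)\ll X(X|v|)^{-j}\log^3T\qquad(X|v|\ge1).
\end{equation}
Put $H:=\widehat{h_Z}$ and $G(\xi):=\sum_{k\ge1}H(k\xi)$. By Step 1,
\begin{equation}\label{eq:Ghigh}
G(\xi)\ll T^{A\eps}/\xi\qquad(\xi\ge Y).
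\end{equation}
For $1\le\xi\le Y$ we apply Poisson's formula, then \eqref{eq:approx} with a large $j$, and then \eqref{eq:invert}. As $H(0)=0$, $Z/\xi\ge T^{\eps/2}$ and $\Phi(1/\xi)=0$, we obtain
\begin{equation}\label{eq:Glow}
G(\xi)=\frac{h_Z(0)}{2\xi}+\frac1\xi\sum_{k\ge1}h_Z(k/\xi)=\frac{h_Z(0)}{2\xi}+O(T^{-10})\qquad(1\le\xi\le Y).
\end{equation}
Comparing the two estimates at $\xi=Y$, we see that $h_Z(0)\ll T^{A\eps}$.

\smallskip\noindent\emph{Step 3: M\"obius inversion.}
Apply to the function $\omega$ of Lem.\ \ref{lem:omega} a polynomial in $D$ which cancels exactly the finitely many poles of $\widetilde\omega/\zeta$. The result $\omega_1$ is supported in $[e^{-\eps},1]$, and $\widetilde\omega_1(1)\ne0$. The function $M(y):=\sum_n\mu(n)\omega_1(n/y)$ vanishes for $y<1$ and satisfies $\int_0^\infty M(y)y^{-s-1}dy=\widetilde\omega_1(s)/\zeta(s)$ for $\Re e(s)>1$. Mellin inversion, followed by evaluation at $s=1$, gives
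$$
M(y)\ll y^{1/2+\eps},\qquad\int_1^\infty M(y)\frac{dy}{y^2}=0 .
$$
Define
$$
F(\xi):=\int\widehat h(\xi/\theta)\,\omega_1(\theta)\frac{d\theta}\theta .
$$
For $1\le\xi\le Y$ we may replace $\widehat h$ by $H$ in this integral, and $H(\xi)=\sum_n\mu(n)G(n\xi)$ is a finite sum. Therefore
$$
F(\xi)=\int_1^\infty G(\xi y)M(y)\frac{dy}y=\int_1^\infty\Bigl(G(\xi y)-\frac{h_Z(0)}{2\xi y}\Bigr)M(y)\frac{dy}y .
$$
We split the last integral at $y=Y/\xi$. By \eqref{eq:Glow} and \eqref{eq:Ghigh},
\begin{equation}\label{eq:Fsmall}
F(\xi)\ll T^{A\eps}Y^{-1/2+\eps}\qquad(1\le|\xi|\le Y).
\end{equation}

\smallskip\noindent\emph{Step 4: the uncertainty principle.}
The function $F$ is the Fourier transform of $h^*(v):=\int h(v\theta)\omega_1(\theta)\,d\theta$. This is supported in $|v|\le e^{2\eps}\Lambda$ and has $L^1$-norm $O(\log^3T)$. So $F_1(\xi):=F(\xi)\sin(\xi)/\xi$ is entire, and
$$
F_1(\xi)\ll e^{\tau|\Im m(\xi)|}\log^3T,\qquad\tau:=2\pi e^{2\eps}\Lambda+1 .
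$$
Moreover, $F_1$ obeys the bound \eqref{eq:Fsmall} for all real $|\xi|\ge1$, since $F_1(\xi)\ll Y^{-1}\log^3T$ for $|\xi|>Y$.

On the plane slit along these two rays, $\Re e\sqrt{1-\xi^2}\ge|\Im m(\xi)|$. Hence $F_1(\xi)\exp(-\tau\sqrt{1-\xi^2})$ is bounded and holomorphic there. By the Phragm\'en--Lindel\"of principle, it obeys \eqref{eq:Fsmall} throughout the slit plane, and in particular on $(-1,1)$. Consequently
$$
F(\xi)\ll e^\tau\,T^{A\eps}Y^{-1/2+\eps}\ll T^{-\delta}\qquad(|\xi|\le Y).
$$

The estimate \eqref{eq:approx} holds for $h^*$ as well. With $X=T^{\delta/2}$ and $j=2$ it gives $h^*(v)\ll T^{-\delta/3}$ for $v\ge1$. By \eqref{eq:invert}, the function
$$
\Phi^*(u):=\int\Phi(u\theta)\omega_1(\theta)\,d\theta=\sum_{k\ge1}h^*(ku),
$$
which is supported in $[1,e^{2\eps}\Lambda]$, is therefore $O(\Lambda T^{-\delta/3})$. But \eqref{eq:moment} shows that $\int\Phi^*(u)\,du/u=-\widetilde\omega_1(1)$, a non-zero number independent of $T$. This is impossible for large $T$.
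\end{proof}

\section{Proof of the main theorem}
\noindent For part (3) we need one more fact.

\begin{lemma}\label{lem:dense}
Let $J\subset(0,\infty)$ be a compact interval and let $T_1>0$. The finite sums $\sum_{\gamma>T_1}e(\rho)r_\rho$ with $-\frac12\le e(\rho)\le\frac12$ are dense in $C(J,\R)$.
\end{lemma}

\begin{proof}
These sums form a convex set. If it is not dense, the Hahn--Banach theorem provides a real measure $\nu\ne0$ on $J$ that is bounded above on it. Then $\sum_\rho|\int r_\rho\,d\nu|<\infty$. Put $k(t):=\int f(tL)\,d\nu(L)$. By Lem.\ \ref{lem:crude}, $\int_0^Tk(t)\log(t/2\pi)\,dt\ll\log^3T$, and so $\int_0^Tk(t)\,dt\ll\log^3T$ by partial integration. Hence $\int_0^\infty(k(t)-k(0))t^{-s}dt$ continues holomorphically from $1<\Re e(s)<2$ to $0<\Re e(s)<2$, $s\ne1$. By \eqref{eq:Mellin} it equals
$$
\frac{\Gamma(1-s)\sin(\pi s/2)}{(s-1)\zeta(s)}\int_JL^{s-1}\,d\nu(L).
$$
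So the last integral vanishes at all non-trivial zeros, counted with multiplicity. It is an entire function of exponential type, and $N(T)/T\to\infty$. By Jensen's formula it vanishes identically, which forces $\nu=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) Apply Prop.\ \ref{prop:round} to $X_j(\rho):=\chi_j(\gamma)$, with $\chi_j$ from Prop.\ \ref{prop:cutoffs}. The resulting ordering is tempered, and $\Sigma_n(x)\to K(x)-1/L$ for every $x>1$. This is the asserted formula. With $j=j(n)$, Prop.\ \ref{prop:round}(i) gives $\Lambda_n\le\kappa\log a_j$, and also $n\ge N(a_j)\ge a_j$ for large $n$.

(2) Suppose that $\Lambda_n\le\kappa'\log n$ for infinitely many $n$, where $0<\kappa'<\kappa<1/4\pi$. For these $n$ put $T:=\min_{m>n}\gamma_m$. Then $N(T-1)\le n\le N(\kappa'T\log n)$, so $\log T\sim\log n$. Hence Prop.\ \ref{prop:lower} applies to $S=\{\rho_1,\dots,\rho_n\}$ once $n$ is large, whatever $A$ and $L_0$ are. Thus the ordering is not tempered.

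(3) The condition is necessary, as every $\Sigma_n$ is continuous. Conversely, let $F$ be of the first Baire class. By (1), so is $K(x)-1/L$. We may therefore write $F(x)-K(x)+1/L=\lim_i\phi_i(L)$ with continuous functions $\phi_i$.

Take the $\chi_j$ of Prop.\ \ref{prop:cutoffs} for $\kappa=1$, and put $j_1:=1$. Given $j_i$, Lem.\ \ref{lem:dense} provides a function $e_i:\cZ\to[-\frac12,\frac12]$ with finite support, on which $\chi_{j_i}$ vanishes, such that
$$
\Bigl|\sum_\rho e_i(\rho)r_\rho(L)-\phi_i(L)\Bigr|\le\frac1i\qquad\Bigl(\frac1{2i}\le L\le2i\Bigr).
$$
Choose $j_{i+1}>j_i$ such that $\chi_{j_{i+1}}=1$ on the support of $e_i$, and put
$$
X_i(\rho):=\tfrac12\bigl(\chi_{j_i}(\gamma)+\chi_{j_{i+1}}(\gamma)\bigr)+e_i(\rho).
$$
Then $\chi_{j_i}(\gamma)\le X_i(\rho)\le\chi_{j_{i+1}}(\gamma)$, so the $X_i$ satisfy the hypotheses of Prop.\ \ref{prop:round}. Since $\sum_\rho X_i(\rho)r_\rho(L)\to F(x)$ for every $x>1$, that proposition yields the required ordering.
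\end{proof}

\section{Complementa}
\subsection{The trivial zeros}
In its natural order, the series $\sum_kR(x^{-2k})$ diverges as well, see \cite{Grobner}, Thm.\ 4.1. After a rearrangement, it takes the value traditionally assigned to it.

\begin{theorem}\label{thm:trivial}
There is a permutation $k_1,k_2,\dots$ of the positive integers such that, for every $x>1$,
$$
\sum_{n\ge1}R(x^{-2k_n})=\frac1{\log x}-\frac1\pi\arctan\frac\pi{\log x}.
$$
Consequently, all zeros of $\zeta(s)$, counted with multiplicity, can be arranged in one sequence along which $\pi_0(x)=R(x)-\sum_\rho R(x^\rho)$ holds for every $x>1$.
\end{theorem}

\begin{proof}
For $v>0$, the difference $\sum_{k\le T}e^{-2kv}-\int_0^Te^{-2tv}dt$ lies in $[-1,0]$. As $T\to\infty$, it tends to
$$
\frac1{e^{2v}-1}-\frac1{2v}=\int_0^\infty\frac{\sin(tv)}{e^{\pi t}-1}\,dt-\frac12,
$$
where the equality is Legendre's integral. Put $v=uL$ and integrate against $q(u)\,du$. By \eqref{eq:kernel} and \eqref{eq:arctan},
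\begin{equation}\label{eq:trivconst}
\sum_{k\le T}\ERi(-2kL)-\int_0^T\ERi(-2tL)\,dt\longrightarrow-\frac1\pi\arctan\frac\pi L .
\end{equation}

We now repeat the proof of Prop.\ \ref{prop:cutoffs}, with $w_T(t):=W(t/T)$, with $\ell$ replaced by $1$, and with $f(y)$ replaced by $\ERi(-2y)$. The terms $\log(b/v)$ in \eqref{eq:wT} are now absent, and Step 2 is otherwise unchanged. The second formula in \eqref{eq:Mellin} gives \eqref{eq:fomega}. Since $\widehat g\ge0$, we have $|g(v)-1|\le2\pi\lambda|v|$. So, in place of \eqref{eq:exact}, Lem.\ \ref{lem:identity} gives
$$
\int_0^\infty W(t/T)\ERi(-2tL)\,dt=2T\int_0^\infty g(u)e^{-2TLu}\,du=\frac1L+O\Bigl(\frac{\lambda}{TL^2}\Bigr).
$$
Using \eqref{eq:trivconst} instead of Prop.\ \ref{prop:constant}, we obtain increasing cut-offs $\chi_j$ with
$$
\sum_{k\ge1}\chi_j(k)\ERi(-2kL)\longrightarrow\frac1L-\frac1\pi\arctan\frac\pi L .
$$
The proof of Prop.\ \ref{prop:round} uses only the size of the dyadic blocks and Lem.\ \ref{lem:bounds}, which covers the negative axis. It therefore turns these cut-offs into the desired permutation.

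For the last assertion, take the ordering from part (1) of the Main Theorem and form the sequence $\rho_1,\overline\rho_1,-2k_1,\rho_2,\overline\rho_2,-2k_2,\dots$. The individual terms tend to $0$ by Lem.\ \ref{lem:bounds}. So the series converges to the sum of the two limits, which is $R(x)-\pi_0(x)$.
\end{proof}

\begin{remark}
The proof of Prop.\ \ref{prop:lower} uses only that the coefficients of the zeros with $T\le\gamma\le\kappa T\log T$ are bounded, and not that they are $0$ or $1$. Hence the constant $1/4\pi$ cannot be lowered by allowing arbitrary bounded weights in this range, even if they are signed and depend on $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banaszczyk} W. Banaszczyk, \emph{Balancing vectors and Gaussian measures of $n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem{BBC} J. M. Borwein, D. M. Bradley, R. E. Crandall, \emph{Computational strategies for the Riemann zeta function}, J. Comput. Appl. Math. \textbf{121} (2000), 247--296.

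\bibitem{Burnol} J.-F. Burnol, \emph{Two complete and minimal systems associated with the zeros of the Riemann zeta function}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 65--94.

\bibitem{CC} A. Connes, C. Consani, \emph{Spectral triples and $\zeta$-cycles}, arXiv:2106.01715.

\bibitem{Elliott} J. Elliott, \emph{Analytic Number Theory and Algebraic Asymptotic Analysis}, World Scientific, 2025.

\bibitem{Fuchs} W. H. J. Fuchs, \emph{On the eigenvalues of an integral equation arising in the theory of band-limited signals}, J. Math. Anal. Appl. \textbf{9} (1964), 317--330.

\bibitem{Grobner} H. Grobner, \emph{On divergence related to Riemann--von Mangoldt's explicit formula of the prime-counting function}, arXiv:2609.02713.

\bibitem{LSV} L. Lov\'asz, J. Spencer, K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{MNT} J. Matou\v sek, A. Nikolov, K. Talwar, \emph{Factorization norms and hereditary discrepancy}, Int. Math. Res. Not. (2020), 751--780.

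\bibitem{Nikishin} E. M. Nikishin, \emph{Rearrangements of function series}, Math. USSR-Sb. \textbf{14} (1971), 267--280.

\bibitem{Pecherskii} D. V. Pecherskii, \emph{On rearrangements of terms in functional series}, Dokl. Akad. Nauk SSSR \textbf{209} (1973), 1285--1287.

\bibitem{RG} H. Riesel, G. G\"ohl, \emph{Some calculations related to Riemann's prime number formula}, Math. Comp. \textbf{24} (1970), 969--983.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Zagier} D. Zagier, \emph{The first 50 million prime numbers}, Math. Intelligencer \textbf{0} (1977), 7--19.

\end{thebibliography}

\end{document}
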